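\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\strat}[2][k]{\Omega^{#1}\mathcal{M}_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{$k$-differentials with prescribed periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differential, Flat surface, Strata, Period, Holonomy}

\begin{document}
\maketitle

\section*{Abstract}
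Gendron and Tahar determined the orders and the $k$-residues that a primitive $k$-differential can have, for $k\geq3$. We show that in positive genus one can prescribe all the periods, and not only the residues. In every connected component of every stratum of infinite area, each representation with infinite image that satisfies the obvious local conditions is a holonomy. We also determine the strata in which a finite holonomy occurs. For strata of finite area and $k\notin\{3,4,6\}$, the positivity of the area is the only constraint on the periods.

\section*{Résumé}
Pour $k\geq3$ et en genre non nul, toute représentation d'image infinie vérifiant les conditions locales évidentes est l'holonomie d'une $k$-différentielle primitive, dans chaque composante connexe de chaque strate d'aire infinie. Nous traitons aussi l'holonomie finie, ainsi que l'aire finie lorsque $k\notin\{3,4,6\}$.

\setcounter{tocdepth}{1}
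\tableofcontents

\section{Introduction}

A \emph{$k$-differential} on a compact Riemann surface $X$ is a non-zero meromorphic section $\xi$ of $K_X^{\otimes k}$. It is \emph{primitive} when it is not a power of a differential of lower order. Away from the singularities, the integrals of the $k$-th roots of $\xi$ are charts whose transition maps lie in $U_k\ltimes\CC$, where $U_k$ is the group of $k$-th roots of unity. The monodromy of this atlas is the \emph{holonomy} of $\xi$. The $k$-residues record its values on small loops around the poles.

Gendron and Tahar \cite{GT} found which orders and $k$-residues occur for $k\geq3$. In genus one they treat each connected component of each stratum. In higher genus they treat the unions of components of a given parity. The components have since been classified by Apisa and Aygun \cite{AA}, and the fibres of the residue map are studied in \cite{CGPT,CMST}. The residues are only a small part of the holonomy, and we consider the full question.

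\begin{center}
\emph{Can the whole holonomy of a primitive $k$-differential be prescribed, together with the orders of its singularities and its connected component?}
\end{center}

For holomorphic abelian differentials this problem goes back to Haupt \cite{Hau}; see \cite{Kap,LF1,BJJP,CF2}. For meromorphic abelian differentials it is solved for strata by Chenakkod, Faraco and Gupta \cite{CFG}, and for components by Chen and Faraco \cite{CF1}, who name the case $k>1$ as a direction for future work. Euclidean holonomies of closed surfaces whose cone angles are multiples of $2\pi$ are studied in \cite{Gha,LF2}. Here we treat $k\geq3$ in positive genus.

\subsection{Definitions.}
As in \cite{GT}, we write a partition of $k(2g-2)$ into non-zero integers as
$$\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p;-c_1,\dots,-c_r;\{-k\}^s),$$
where $a_i>-k$, the $b_j>k$ are divisible by $k$, and the $c_j>k$ are not. The stratum $\strat{g}(\mu)$ consists of the \emph{primitive} $k$-differentials of type $\mu$.

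Let $S$ be a closed oriented surface of genus $g$ with a marked point for each entry of $\mu$. The points of orders $a_i$ form the set $Z$ of \emph{zeros}, and the others form the set $P$ of \emph{poles}. Put $S^*=S\setminus(Z\cup P)$. A representation $\sigma\colon\pi_1(S^*)\to U_k\ltimes\CC$ is \emph{admissible} if:
\begin{enumerate}[i)]
\item its linear part $\chi$ is onto $U_k$ and takes the value $e^{2i\pi m/k}$ around each point of order $m$;
\item $\sigma$ is trivial around each zero of order divisible by $k$;
\item $\sigma$ is not trivial around any pole of order $-k$.
\end{enumerate}
The holonomy of a differential of $\strat{g}(\mu)$ is admissible.

Fix $\chi$ as in i), and let $L$ be the corresponding flat unitary line bundle on $S^*$. The \emph{period space}
$$V=H^1(S\setminus P,Z;L)$$
is the space of closed $L$-valued $1$-forms on $S^*$ that vanish near $Z$, modulo the differentials of sections that vanish near $Z$. Integrating a class $x\in V$ gives a representation with linear part $\chi$, well defined up to conjugation, which we call the holonomy of $x$. The \emph{residue} of $x$ at a pole of order divisible by $k$ is its period around that pole.

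A \emph{marked differential} is a closed $L$-valued $1$-form $\omega$ such that $\omega^k$ is a $k$-differential with the prescribed orders, for some complex structure on the oriented surface $S$. Near a zero, $\omega$ has a unique primitive that tends to $0$. Subtracting the differentials of cut-offs of these primitives gives a class $[\omega]\in V$. These are the usual period coordinates. A class is \emph{realised} in a component $\cC$ if it equals $[\omega]$ for some $\omega$ with $\omega^k\in\cC$. We denote the set of these classes by $\Per(\cC)$.

\subsection{Strata with poles.}
Our main result says that an infinite holonomy meets no obstruction.

\begin{thm}\label{thm:hol}
Let $k\geq3$ and $g\geq1$, and suppose that $\mu$ has an entry $\leq-k$. In each connected component of $\strat{g}(\mu)$, every admissible representation with infinite image is the holonomy of a marked differential.
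\end{thm}

An admissible representation defines a class in $H^1(S^*;L)$ which is trivial near $Z$, and so lifts to $V$. Theorem~\ref{thm:hol} therefore follows from the next statement, which also prescribes the relative periods.

\begin{thm}\label{thm:per}
Under the same hypotheses, let $x\in V$ have infinite holonomy and a non-zero residue at each pole of order $-k$. Then $x$ is realised in each connected component of $\strat{g}(\mu)$.
\end{thm}

Keeping only the residues gives the following.

\begin{cor}\label{cor:res}
For $k\geq3$ and $g\geq2$, the $k$-residue map sends each connected component of $\strat{g}(\mu)$ onto $\CC^p\times(\CC^*)^s$.
\end{cor}

This corollary can also be obtained by combining \cite[Théorème~1.2]{GT} with \cite{AA}. It fixes $p+s$ period coordinates, whereas Theorem~\ref{thm:per} fixes all $2g-2+n+p+r+s$ of them.

The hypotheses on the genus and on the holonomy are both needed. In genus zero the residues alone are obstructed \cite[Théorème~1.6]{GT}. A finite holonomy leads to a Hurwitz problem, whose solution we deduce from \cite{CFG}.

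\begin{prop}\label{prop:finite}
Let $k\geq3$, $g\geq1$, $s=0$ and $P\neq\emptyset$. Put $d=\sum(b_j-k)+\sum(c_j-k)$. An admissible representation with finite image is a holonomy in $\strat{g}(\mu)$ if and only if
$$\sum_{k\nmid a_i}(a_i+k)\leq d\qquad\text{and}\qquad \max_i a_i<kd.$$
\end{prop}

An admissible representation has infinite image when $s\geq1$. So Theorem~\ref{thm:hol} and Proposition~\ref{prop:finite} together describe all the holonomies of every stratum of positive genus with a pole. For a finite holonomy and a disconnected stratum, we do not determine the components in which it occurs.

\subsection{Strata of finite area.}
When $P=\emptyset$, the area is a Hermitian form $h$ on $V$.

\begin{thm}\label{thm:area}
Let $k=5$ or $k\geq7$, let $g\geq1$, and suppose that all the entries of $\mu$ are $>-k$. For each connected component $\cC$ of $\strat{g}(\mu)$ we have $\Per(\cC)=\{x\in V: h(x)>0\}$.
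\end{thm}

This statement is false for $k\in\{3,4,6\}$ (see Section~\ref{sec:area}), and we do not describe $\Per(\cC)$ in finite area for these values.

\subsection{Organisation of the article.}
As in Kapovich's approach to Haupt's theorem \cite{Kap}, we use that $\Per(\cC)$ is open and invariant under mapping classes. We need no ergodic theory. Iterating a Dehn twist drives a class, projectively, to the dual $\gamma^*$ of a simple closed curve. So it is enough to realise this one class. It has area zero, which is possible when there are poles. We realise it in a few strata of genus one, and attach the other handles and singularities by gluing. In the presence of a pole of order $-k$, pushing that pole replaces the Dehn twist.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:tori} treats the basic strata of genus one. Theorem~\ref{thm:per} is proved for $s=0$ in Section~\ref{sec:s0} and for $s\geq1$ in Section~\ref{sec:s1}. Section~\ref{sec:last} contains the proofs of Theorem~\ref{thm:area} and Proposition~\ref{prop:finite}.

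\subsection{Conventions.}
We always assume $k\geq3$. A singularity is \emph{divisible} if $k$ divides its order. The \emph{index} $\ind(\gamma)$ of a smooth closed curve on a flat surface is its total turning, in units of $2\pi/k$.

For $N\geq2$, let $j(N)$ be the largest integer $\leq N/2$ that is prime to $N$. Then $j(N)=(N-1)/2$ for odd $N$, $j(6)=1$, and $j(N)\geq N/4$ for even $N\neq6$. We fix the generator $\zeta=e^{2i\pi j(k)/k}$ of $U_k$. It satisfies $|1-\zeta|\geq1$.

\section{Toolbox}\label{sec:tools}

In Sections~\ref{sec:periods} and~\ref{sec:glue} the genus is arbitrary, $\chi$ need not be onto, and regular points may be marked as zeros of order $0$.

\subsection{Periods and area}\label{sec:periods}
If $\chi$ is non-trivial or $P\neq\emptyset$, then $\dim V=2g-2+|Z|+|P|$. Let $V_0\subset V$ be the subspace of \emph{residueless} classes. It is the image of $H^1_c(S^*;L)$. If $\chi$ is non-trivial, the residues are independent linear forms and $\dim V_0=2g-2+n+r$.

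A class has finite holonomy exactly when it vanishes in $H^1(S^*;L)$. Such classes form a subspace of $V_0$ whose dimension is at most the number of divisible zeros. In particular, for $g\geq2$ the space $V_0$ contains classes with infinite holonomy, and so Theorem~\ref{thm:per} implies Corollary~\ref{cor:res}.

On $V_0$ we have the skew-Hermitian form $\langle x,y\rangle=\int x\wedge\bar y$, computed with compactly supported representatives. Classes with finite holonomy lie in its kernel. We put $h(x)=\frac i2\langle x,x\rangle$. If $P=\emptyset$, then $h([\omega])$ is the area of $\omega$.

\begin{lem}\label{lem:open}
Every class close enough to $[\omega]$ is the class of a small deformation of $\omega$. In particular $\Per(\cC)$ is open.
\end{lem}

\begin{proof}
Represent a basis of $V$ by forms $\eta_i$ that vanish near the zeros and the non-divisible poles, and are multiples of $dz/z$ near the divisible poles, where $z$ is a holomorphic coordinate for $\omega$. For small $t_i$, the local primitives of $\omega+\sum t_i\eta_i$ are still orientation-preserving local diffeomorphisms, and the orders at the marked points do not change.
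\end{proof}

\subsection{Gluing}\label{sec:glue}
Cut $S$ along disjoint circles into two subsurfaces $T$ and $D$, each circle bounding both. Collapse the boundary circles of each subsurface to points, called \emph{nodes}. We regard the nodes as zeros of $T$ and as poles of $D$. The two period spaces fit into a sequence
$$V_T\longrightarrow V\longrightarrow V_D,$$
given by extension by zero and by restriction, which is exact at $V$. The next lemma is a case of the plumbing of \cite{BCGGM}, with control of the periods.

\begin{lem}\label{lem:glue}
Let $Y$ and $W$ be marked differentials on $T$ and $D$, whose orders at the two sides of each node have the form $A>-k$ and $-A-2k$. Let $x_m\in V$ converge to the image of $[Y]$. Suppose that $x_m|_D=t_m[W]$, with $t_m>0$ and $t_m\to0$.

Then, for large $m$, the class $x_m$ is that of a marked differential $X_m$. A given curve in $T$ or in $D$ has the same index on $X_m$ as on $Y$ or $W$. The underlying pointed Riemann surfaces converge to the nodal union of $Y$ and $W$.
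\end{lem}

\begin{proof}
Consider a node and put $a=A/k$. By the local normal forms \cite[Section~3]{BCGGM}, there are coordinates, near $z=0$ on $Y$ and near $z=\infty$ on $W$, in which
$$Y=z^a\,dz,\qquad W=(z^a+\nu/z)\,dz,$$
with $\nu=0$ unless $a\in\ZZ$. Here $L$ is trivialised by a multivalued unit flat section. We may use the same section on both sides, because rotating $z$ absorbs any constant of modulus one.

Fix a class of $V$ that restricts to $[W]$. Represent it on $T$ by a form $\eta$ which equals $\nu\,dz/z$ near each node and is as in the proof of Lemma~\ref{lem:open} near the other marked points. Fix a small $\varepsilon>0$. After rescaling $z$ by $t^{1/(a+1)}$, the form $tW$ reads $(z^a+t\nu/z)\,dz$ on a region $|z|>Ct^{1/(a+1)}$. For small $t$, the forms $tW$ and $Y+t\eta$ therefore agree on $\varepsilon<|z|<2\varepsilon$. They glue to a marked differential $X(t)$.

The class of $X(t)$ restricts to $t[W]$ on $D$. It differs from the image of $[Y]$ by $O(t|\log t|)$. Indeed $z^a\,dz$ has the primitive $z^{a+1}/(a+1)$ used to define $[Y]$, the term $t\nu\,dz/z$ contributes $O(t|\log t|)$ across the neck, and all other contributions are $O(t)$.

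Hence $x_m-[X(t_m)]$ tends to $0$ and comes from $V_T$. It is represented by a small combination of fixed forms on $T$, chosen as in Lemma~\ref{lem:open} and vanishing on the discs $|z|<2\varepsilon$. Adding this combination to $X(t_m)$ gives $X_m$. The last two assertions are clear from the construction.
\end{proof}

The coordinates in this proof are not unique. Turning one side of a node through the flat angle $2\pi$ preserves the $L$-valued forms, so the lemma holds for the new gluing too. This changes by $\pm k$ the index of a curve that crosses the node once. If only the $k$-differentials are given, and not $L$, we may turn through $2\pi/k$, which changes this index by $\pm1$.

\subsection{Mapping classes}
From now on $\chi$ is onto $U_k$. Let $\Gamma$ be the group of orientation-preserving diffeomorphisms of $S$ that fix the marked points and preserve $\chi$, each taken with a lift to $L$. It acts linearly on $V$ and preserves $h$. The set $\Per(\cC)$ is invariant under $\Gamma$ and under $\CC^*$.

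\begin{lem}[Nielsen \cite{Nie}]\label{lem:nielsen}
On a connected surface of positive genus, two characters onto $U_k$ that agree around the marked points and the boundary circles differ by a diffeomorphism supported away from these.
\end{lem}

\begin{proof}
Write the character additively. Using $\mathrm{Sp}(2g,\ZZ)$, make its values on a symplectic basis equal to $(e,0,\dots,0)$. Pushing a point or a boundary circle of value $m$ along the first curve changes the second value by $\pm m$, so we can replace $e$ by $\gcd(e,m)$. In the end $e$ is a unit modulo $k$, and $\mathrm{SL}(2,\ZZ)$ takes $(e,0)$ to $(1,0)$ modulo $k$.
\end{proof}

So for $g\geq1$ every differential of $\strat{g}(\mu)$ has a marking with values in our fixed $L$.

Let $\gamma$ be a simple closed curve with $\chi(\gamma)=1$, and choose a unit flat section of $L$ along it. This defines a period $u_\gamma\colon V\to\CC$ and a Poincaré dual class $\gamma^*\in V_0$, with $u_\gamma=\langle\,\cdot\,,\gamma^*\rangle$ on $V_0$. If $\gamma$ is non-separating then $\gamma^*\neq0$, since it has a non-zero period on an arc from $Z$ to $Z$ crossing $\gamma$ once. One of the two Dehn twists about $\gamma$ acts by
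\begin{equation}\label{eq:twist}
x\longmapsto x+u_\gamma(x)\,\gamma^*.
\end{equation}
Transformations like \eqref{eq:twist} and those of the next lemma are familiar from Looijenga's work on Prym representations \cite{Loo}. We call a subgroup of a vector space \emph{cocompact} if it spans the space over $\RR$. Every vector is then at a bounded distance from the subgroup.

\begin{lem}\label{lem:push}
Let $x\in V$.
\begin{enumerate}[i)]
\item The group $\Gamma$ can multiply the residues of $x$ by independent elements of $U_k$. If some residue is non-zero, then $\Gamma x$ contains $x+\Lambda$ for a cocompact subgroup $\Lambda\subset V_0$.
\item Let $\gamma$ be non-separating with $\chi(\gamma)=1$. Let $D$ be a connected subsurface disjoint from $\gamma$, and let $D^*$ be its interior without the marked points. There is a cocompact subgroup $\Lambda\subset H^1_c(D^*;L)$, independent of $x$, such that for each $\lambda\in\Lambda$ the orbit $\Gamma x$ meets $x+u_\gamma(x)\lambda+\CC\gamma^*$.
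\end{enumerate}
\end{lem}

\begin{proof}
The bundle $L$ extends over a divisible pole $Q$, and the residue is a vector $v\in L_Q$. Drag a small disc around $Q$ along a loop $\delta$, and lift this motion by parallel transport. This multiplies $v$ by $\chi(\delta)^{\pm1}$ and fixes the other residues.

Suppose that $\chi(\delta)=1$. Each time a path crosses $\delta$, it acquires a small loop around $Q$. So $x$ changes by the Poincaré dual of the twisted cycle $\pm\delta\otimes v$, and these changes add up under composition. The loops in $\ker\chi$ span the twisted homology over $\CC$, because the homology of the finite cover defined by $\ker\chi$ surjects onto it. Conjugating $\delta$ multiplies $\delta\otimes v$ by an arbitrary element of $U_k$, and $U_k$ spans $\CC$ over $\RR$. This proves i).

For ii), cut $S$ along $\gamma$ and regard the two boundary circles as punctures, with residues $\pm u_\gamma(x)$. Drag one of them along a path to a base point of $D$, around a loop $\delta\subset D^*$ with $\chi(\delta)=1$, and back. The resulting map and its lift are the identity near both punctures, so they define an element of $\Gamma$. On $S\setminus\gamma$ it changes $x$ by the dual of $\pm u_\gamma(x)\,\delta\otimes v$, where $v$ is the unit section along $\gamma$ transported along the path. The kernel of restriction to $S\setminus\gamma$ is $\CC\gamma^*$.

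It remains to see that the vectors $v$, for all paths from either side of $\gamma$, do not lie on one real line. Such a line would extend to a flat real subbundle of $L$ over $S^*$. This is impossible since $k\geq3$.
\end{proof}

A \emph{standard handle} is a pair $(\gamma,\beta)$ of simple closed curves that meet once, positively, with $\chi(\gamma)=1$ and $\chi(\beta)=\zeta$. When $g\geq2$ we also require that $\chi$ be onto on the complement of $\gamma\cup\beta$. Standard handles exist for $g\geq1$ by Lemma~\ref{lem:nielsen}. The group $\Gamma$ permutes them transitively: send one pair to the other and, if $g\geq2$, apply Lemma~\ref{lem:nielsen} to the complement. The boundary $\delta$ of a neighbourhood of $\gamma\cup\beta$ is the commutator of the two curves. So in twisted homology
\begin{equation}\label{eq:comm}
\delta=(1-\zeta)\,\gamma,\quad\text{up to a factor of modulus one.}
\end{equation}

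\begin{lem}\label{lem:handle}
Let $(\gamma,\beta)$ be a standard handle and let $x$ have infinite holonomy. There is a curve $\gamma'\in\Gamma\gamma$ with $u_{\gamma'}(x)\neq0$. If $x=\gamma^*$, we can also require $|u_{\gamma'}(x)|\leq2$.
\end{lem}

\begin{proof}
We may assume $u_\gamma(x)=0$, so that the holonomy $\sigma$ of $x$ is trivial on $\gamma$. The group $\pi_1(S^*)$ is generated by $\gamma$, $\beta$ and a standard system of simple loops $\alpha$ of the complement of the handle. If $g\geq2$, Lemma~\ref{lem:nielsen} lets us choose this system so that $\chi$ equals $\zeta$ on both loops of its first handle.

For each $\alpha$, one of the loops $\gamma\alpha^{\pm1}$ is homotopic to a simple closed curve that meets $\beta$ once. Twisting it along $\beta$ gives a curve $\gamma'$ with $\chi(\gamma')=1$, whose holonomy is conjugate to $\sigma(\alpha)^{\pm1}\sigma(\beta)^j$ for some $j$. The handle $(\gamma',\beta)$ is standard: when $g\geq2$, it misses a curve parallel to one of the two loops singled out above.

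If $u_{\gamma'}(x)=0$ for every $\alpha$, then the rotation $\sigma(\beta)$ generates the image of $\sigma$, which is therefore finite. This proves the first claim. If $x=\gamma^*$, the maps $\sigma(\alpha)$ fix $0$, and $\sigma(\beta)$ moves $0$ by a distance $1$. Hence $|u_{\gamma'}(x)|=|1-\zeta^j|/|1-\zeta|\leq2$.
\end{proof}

\begin{cor}\label{cor:limit}
Let $(\gamma,\beta)$ be a standard handle.
\begin{enumerate}[i)]
\item If $\gamma^*\in\Per(\cC)$, then every class with infinite holonomy lies in $\Per(\cC)$.
\item If $\Per(\cC)$ meets $V_0$, then every class with a non-zero residue lies in $\Per(\cC)$.
\end{enumerate}
\end{cor}

\begin{proof}
For i), we may assume $u=u_\gamma(x)\neq0$, and then $(x+mu\gamma^*)/(mu)\to\gamma^*$. For ii), take $y\in\Per(\cC)\cap V_0$ and $\lambda_m\in\Lambda$ at bounded distance from $my$. Then $(x+\lambda_m)/m\to y$. In both cases we conclude by openness and invariance.
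\end{proof}

\subsection{Known results}\label{sec:known}
We use the following facts about connected components.

\begin{enumerate}
\item[(C1)] \cite{Boi,CG} In genus one, the components are classified by the \emph{rotation number} $\rho$, the gcd of the orders and of the indices of two simple curves that meet once. It is also the largest integer such that $\frac1\rho\operatorname{div}\xi$ is a principal divisor. Every divisor of $\gcd(\mu)$ occurs, except $\rho=c$ when $\mu=(c,-c)$. The component is primitive if and only if $\gcd(\rho,k)=1$.

\item[(C2)] \cite[Theorem~1.1]{AA} Let $g\geq2$, $k\geq3$ and $P\neq\emptyset$. If $k$ is odd and all orders are even, then $\strat{g}(\mu)$ has two non-hyperelliptic components. They are distinguished by the \emph{parity} $\sum(\ind\alpha_i+1)(\ind\beta_i+1)\bmod2$, computed on a geometric symplectic basis. Otherwise it has exactly one non-hyperelliptic component. (The exceptions listed in \cite{AA} have $k\leq2$ or $P=\emptyset$.)

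\item[(C3)] \cite[Theorem~1.1]{CG} A hyperelliptic component with $P\neq\emptyset$ consists of the multiples of
$$(z-z_1)^{l_1}(z-z_2)^{-l_2}(dz/w)^k,\qquad l_1-l_2=k(g-1),$$
on the curves $w^2=F(z)$ with $\deg F=2g+2$. Whether $z_1$ and $z_2$ are roots of $F$ is determined by $\mu$.
\end{enumerate}

The differential in (C3) is primitive if and only if $\gcd(l_2,k)=1$. Necessity is clear. Conversely, suppose that $\gcd(l_2,k)=1$ and that the differential is an $e$-th power, with $e$ a prime divisor of $k$. Then $e=2$, both $z_i$ are roots of $F$, and $(z-z_1)/(z-z_2)$ is the square of a function of degree one, which is absurd. In particular a primitive hyperelliptic component has no divisible pole. In genus one, the formula in (C3) describes the component with $\rho=l_2$.

We also use the following existence results of Gendron and Tahar.

\begin{enumerate}
\item[(E1)] \cite[Théorème~1.1]{GT} If $s=0$, every component of $\strat{1}(\mu)$ contains a residueless differential, except the component $\rho=1$ of $\strat[3]{1}(6;-6)$ and the component $\rho=2$ of $\strat[3]{1}(12;-6,-6)$.

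\item[(E2)] \cite[Théorème~1.3]{GT} If $g\geq1$ and $P=\emptyset$, then $\strat{g}(\mu)$ is non-empty, unless $g=1$ and $\mu$ is empty or equal to $(1,-1)$.

\item[(E3)] \cite[Théorèmes~1.4 and~1.5]{GT} Consider a primitive stratum of genus zero with $s=0$ and $p\geq1$. Every non-zero tuple of $k$-residues occurs. The zero tuple occurs if there are at least three non-divisible singularities, or if the orders of the divisible zeros add up to at least $kp$.
\end{enumerate}

\section{Genus one with a single zero}\label{sec:tori}

In this section we treat two families of components without divisible singularities. In both, $V=V_0$ and every non-zero class has infinite holonomy.

\subsection{A handle of arbitrary area}\label{sec:slit}
The following construction joins in one family the handles of positive and of negative area that are used for abelian differentials (see \cite{Boi,CFG}).

Let $Y$ have genus zero, exactly two zeros and no divisible pole. Suppose that it contains the strip $[0,1]\times\RR$, with embedded interior, and that the points $0$ and $1$ are the two zeros. Let $2\pi w/k$ be the angle of the first zero. Cut $Y$ along $[0,1]$ and choose $\tau\in\CC$ with $0<\Re\tau<1$. Replace the upper half-strip by the part of $[0,1]\times\RR$ above the broken line $(0,1-\tau,1)$. Replace the lower half-strip by the part below the broken line $(0,\tau,1)$. Glue the first side of each broken line to the second side of the other by a translation.

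The result $X_\tau$ has genus one, a single zero, and the same poles as $Y$. For $\Im\tau>0$ we have simply inserted in the cut a cylinder of circumference $1$ and area $\Im\tau$. Its core $\gamma$ has index $0$, and a curve crossing it once has index $\pm w$. Normalise $u_\gamma=1$. The periods are affine in $\tau$, and for $\Im\tau>0$ only the cylinder varies. So for all $\tau$ we have
\begin{equation}\label{eq:slit}
[X_\tau]=x_0\pm\tau\gamma^*,\qquad h([X_\tau])=h(x_0)+\Im\tau .
\end{equation}
By \eqref{eq:twist}, the class $x_0\pm\tau\gamma^*$ is realised whenever $\Re\tau\notin\ZZ$.

\subsection{One pole}

\begin{lem}\label{lem:null}
Let $c>k$ with $k\nmid c$. Every component of $\strat{1}(c;-c)$ contains a differential with $h=0$.
\end{lem}

\begin{proof}
Let $\rho$ be the rotation number. Put $N=c/\rho\geq2$ and $\theta=\rho/k$, so that $N\theta>1$ is not an integer. For $0<j<N$, let $Y_j$ be a differential of genus zero with orders $(j\rho-k,(N-j)\rho-k;-c)$. Its cone angles are $2\pi j\theta$ and $2\pi(N-j)\theta$.

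Suppose first that $j(N)\theta\geq\frac12$, and take $j=j(N)$. Both angles are at least $\pi$, so $Y_j$ can be built by attaching a sector to each side of an infinite strip. The surfaces $X_\tau$ have rotation number $\gcd(j\rho,c)=\rho$. By \eqref{eq:slit}, one of them has $h=0$.

Suppose now that $j(N)\theta<\frac12$. The function $h$ is continuous on the component, so it suffices to show that it takes both signs. Cut $Y_1$ along a saddle connection between its two zeros and insert a long cylinder. The result has rotation number $\rho$ and $h>0$.

To get a negative value, we first find $0<j<N$ with
\begin{equation}\label{eq:frac}
N\theta-\lfloor N\theta\rfloor<j\theta<1 .
\end{equation}
If $N$ is odd, then $N\theta<\frac32$, and $j=(N+1)/2$ works since $N/2<j\leq 2j(N)$. If $N$ is even and $N\theta<2$, then $j=N/2$ works. Otherwise $N=6$ and $2<N\theta<3$, and $j=2$ works.

By \eqref{eq:frac}, the fractional parts of $j\theta$, $(N-j)\theta$ and $-N\theta$ are non-zero and add up to $2$. For the complex conjugate of the flat bundle of $Y_j$, the corresponding fractional parts add up to $1$. This conjugate is therefore the bundle of a doubled Euclidean triangle, whose area is positive. The period space is a line, and conjugation changes the sign of $h$. Since $Y_j$ has a saddle connection, its class is non-zero, and so $h([Y_j])<0$.

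Glue $Y_j$ at its two zeros to a small differential of genus zero with orders
$$(c;-j\rho-k,-(N-j)\rho-k).$$
Both nodes are non-divisible, so this is a cut and paste along isometric annuli. By the remark after Lemma~\ref{lem:glue}, we can give the index $\rho$ to a curve that crosses each node once. The result has rotation number $\gcd(j\rho,\rho,c)=\rho$. Its class is close to $[Y_j]$, so it has $h<0$.
\end{proof}

\begin{prop}\label{prop:onepole}
Let $c>k$ with $k\nmid c$. Every non-zero class is realised in every component $\cC$ of $\strat{1}(c;-c)$.
\end{prop}

\begin{proof}
Suppose not. By Corollary~\ref{cor:limit}, the closed invariant set $V\setminus\Per(\cC)$ contains $\gamma^*$, for a standard handle $(\gamma,\beta)$. It also contains $\gamma'^*$, where $\gamma'$ is given by Lemma~\ref{lem:handle} for $x=\gamma^*$. After changing the unit section along $\gamma'$, we have $\lambda=\langle\gamma'^*,\gamma^*\rangle\in(0,2]$.

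Since $\dim V=2$, the lines on which $h$ vanishes are those of the vectors $z\gamma^*+\gamma'^*$ with $z\in\RR\cup\{\infty\}$. The two Dehn twists act by $z\mapsto z+\lambda$ and $z\mapsto z/(1-\lambda z)$. Let $K$ be the closure of the union of the orbits of $0$ and $\infty$ under the group they generate. We recall the classical argument, from the theory of Hecke groups, that $K=\RR\cup\{\infty\}$.

The involution $z\mapsto-1/z$ exchanges the two twists and the two points, so it preserves $K$. If $K$ has gaps, it has a longest one, since it is $\lambda$-periodic and contains $0$. Translate this gap $(z_1,z_2)$ so that its midpoint lies in $[-1,1]$. Then $0\leq z_1z_2<1$, and $z\mapsto-1/z$ sends it to a longer gap. This is absurd.

So no class with $h=0$ is realised in $\cC$, which contradicts Lemma~\ref{lem:null}.
\end{proof}

\subsection{Two poles}

\begin{prop}\label{prop:twopoles}
Let $c>k$ be prime to $k$. Every non-zero class is realised in the component $\cC$ of $\strat{1}(2c;-c,-c)$ of rotation number $c$.
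\end{prop}

\begin{proof}
Put $\varphi=2\pi(c-k)/k$, and let $\ell>0$ and $0<\psi<\varphi$. Glue cyclically a right-angled half-strip of width $1$, a sector of angle $\psi$, a right-angled half-strip of width $\ell$ and a sector of angle $\varphi-\psi$. This is a neighbourhood of a pole of order $-c$, bounded by two segments. Glue two copies of it along the corresponding segments. We get a sphere with two zeros, each of angle $2\pi+\varphi=2\pi c/k$. Section~\ref{sec:slit}, applied to the segment of length $1$, gives differentials in $\cC$.

The curve $\gamma$ belongs to a standard handle. Indeed the linear holonomy around a pole generates $U_k$, and a curve dual to $\gamma$ can be moved across that pole any number of times.

The space $V$ has dimension $3$. Three linear coordinates are $u_\gamma$, the period $v$ of the segment of length $\ell$, and the period $\tau$. The first two vanish on $\gamma^*$, and $\tau(\gamma^*)=\pm1$. As $(\ell,\psi)$ varies, $v$ covers an open sector $\Sigma\subset\CC$. So $\Per(\cC)$ contains every class with
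\begin{equation}\label{eq:region}
u_\gamma=1,\qquad v\in\Sigma,\qquad \Re\tau\notin\ZZ .
\end{equation}

By Lemma~\ref{lem:handle} and skew-symmetry, there is $\gamma'\in\Gamma\gamma$ with $u=u_\gamma(\gamma'^*)\neq0$. Put $y=\gamma'^*/u$. Apply Lemma~\ref{lem:push}~ii) with $D$ the complement of an annulus around $\gamma$; the image of $H^1_c(D^*;L)$ is then $\ker u_\gamma$. Since $\Sigma$ contains arbitrarily large discs, we can move $\gamma'$ by $\Gamma$ so that $v(y)\in\Sigma$.

Twisting $m$ times about $\gamma'$ sends $\gamma^*$ to $\gamma^*-m|u|^2y$. This is proportional to $y-\gamma^*/(m|u|^2)$, which satisfies \eqref{eq:region} for large $m$. Hence $\gamma^*\in\Per(\cC)$, and Corollary~\ref{cor:limit} applies.
\end{proof}

\section{No pole is of order $-k$}\label{sec:s0}

In this section $s=0$ and $P\neq\emptyset$. We fix a component $\cC$ and a class $x$ with infinite holonomy.

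\subsection{Reduction to a model}

\begin{lem}\label{lem:transfer}
Let $S=T\cup D$ with $D$ connected. Let $Y$ and $W_0$ be marked differentials on $T$ and $D$, with orders at the nodes as in Lemma~\ref{lem:glue}. Let $\gamma\subset T$ be non-separating in $S$, with $\chi(\gamma)=1$, $[Y]\in\CC^*\gamma^*$ and $u_\gamma(x)\neq0$. Suppose that
\begin{enumerate}[(a)]
\item $W_0$ is residueless, or
\item $[W_0]=x|_D$.
\end{enumerate}
Then Lemma~\ref{lem:glue} applies to a sequence of classes in $\CC^*\Gamma x$, to a multiple of $Y$, and to a differential $W$ in the connected component of $W_0$.
\end{lem}

\begin{proof}
Put $u=u_\gamma(x)$. In case (a), Lemma~\ref{lem:push}~ii) lets us move $x$ by $\Gamma$, without changing $u$, so that $x|_D$ is at bounded distance from $M[W_0]$, with $M$ as large as we wish. By Lemma~\ref{lem:open}, we then have $x|_D=[W]$ for some $W$ in the component of $W_0$. In case (b) put $W=W_0$.

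By \eqref{eq:twist}, the classes $(x+mu\gamma^*)/m$ lie in $\CC^*\Gamma x$. They converge to $u\gamma^*$ and restrict to $[W]/m$ on $D$.
\end{proof}

A \emph{model} is a primitive marked differential $Y$ of genus one, with a single zero, such that $[Y]\in\CC^*\gamma^*$ for a standard handle $(\gamma,\beta)$. There is a model in each of the following components.
\begin{enumerate}
\item[(M1)] The components of $\strat{1}(\sum b_j;-b_1,\dots,-b_p)$, apart from the two exceptions of (E1). Here $V_0$ is the line $\CC\gamma^*$, so any residueless differential is a model. Its class is non-zero because it has a saddle connection.
\item[(M2)] The components of Proposition~\ref{prop:onepole}.
\item[(M3)] The components of Proposition~\ref{prop:twopoles}.
\end{enumerate}

Let $Y$ be a model whose poles are among those of $\mu$, and let $A$ be the order of its zero. Take for $T$ a one-holed torus that contains these poles and no other marked point. Its complement $D$ has genus $g-1$. It carries the partition $\mu_D$ formed by $-A-2k$ and the remaining entries of $\mu$.

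Let $W_0$ be a differential of type $\mu_D$, primitive if $g\geq2$. Together, $Y$ and $W_0$ define a character onto $U_k$, which we may take to be $\chi$ by Lemma~\ref{lem:nielsen}. The handle $(\gamma,\beta)$ is standard in $S$. By Lemma~\ref{lem:handle} we may assume $u_\gamma(x)\neq0$. It remains to choose $Y$ and $W_0$ so that (a) or (b) holds and the glued differentials lie in $\cC$.

\subsection{Genus one}

\begin{lem}\label{lem:sphere}
Let $m_1,\dots,m_N$ be non-zero integers with sum $ka$, where $a\geq0$ is an integer, and suppose that those divisible by $k$ are positive. If all the $m_i$ are divisible by $k$, or if $N\geq3$, there are distinct $z_i$ for which $\prod(z-z_i)^{m_i}(dz)^k$ has no residue at infinity. If $N=2$ and $k\nmid m_1$, this residue is non-zero for general $z_i$.
\end{lem}

\begin{proof}
Up to a non-zero constant, the residue is the coefficient $R(z_1,\dots,z_N)$ of $t^{a+1}$ in $\prod(1-z_it)^{m_i/k}$. If all the $m_i$ are divisible by $k$, then $R=0$. Otherwise two of them are not, say $m_1$ and $m_2$. The homogeneous polynomial $R$ then contains the monomials $z_1^{a+1}$ and $z_2^{a+1}$. If it vanishes only on the diagonals, it is a product of differences $z_i-z_j$, and hence a multiple of $(z_1-z_2)^{a+1}$. This is impossible for $N\geq3$, because $R$ also contains $z_1^az_3$.
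\end{proof}

Call a component of genus one \emph{special} if $k=3$, all orders are even, $p\in\{1,2\}$, all the $b_j$ equal $6$, and $\rho=p$.

\begin{lem}\label{lem:g1}
Theorem~\ref{thm:per} holds if $g=1$, $s=0$ and $\cC$ is not special.
\end{lem}

\begin{proof}
Let $\rho$ be the rotation number of $\cC$. The rotation number of a glued differential is the gcd of that of $Y$ and of the entries of $\mu$.

Suppose that $p=0$. If some $c_j$ exceeds $\rho$, use a model (M2) with this pole and with rotation number $\rho$. Otherwise all the $c_j$ equal $\rho$. Then $\rho>k$, so the $a_i$ are positive multiples of $\rho$. By (C1), $\mu\neq(\rho;-\rho)$, so $r\geq2$ and we use a model (M3). In both cases $k\nmid A$. So $\mu_D$ has no divisible pole, and any $W_0$ satisfies (a).

Suppose that $p\geq1$. We use a model (M1) with rotation number $\rho$. As $\cC$ is not special, this can fail only if $k=3$, $p=1$, $b_1=6$, $\rho=1$ and some order is odd. In that case we use the model with rotation number $2$. The node is the only divisible pole of $\mu_D$. By Lemma~\ref{lem:sphere} we can satisfy (a), unless $n+r=2$ and these two singularities are non-divisible.

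In this last case $V_D$ is a line, spanned by the class of a differential. So we can satisfy (b) as soon as $x|_D\neq0$. If $x\in V_0$, its period along $\partial D$ has modulus $|1-\zeta|\,|u_\gamma(x)|\neq0$ by \eqref{eq:comm}. There is no divisible zero, so every non-zero class of the plane $V_0$ has infinite holonomy and is thus realised. Corollary~\ref{cor:limit}~ii) gives the classes outside $V_0$.
\end{proof}

\begin{lem}\label{lem:special}
Theorem~\ref{thm:per} holds for the special components.
\end{lem}

\begin{proof}
Choose a standard handle with $u_\gamma(x)\neq0$. Let $T$ be an annulus around $\gamma$ that contains the $p$ divisible poles, all on one side of $\gamma$, and no other marked point. Let $D$ be the complementary annulus. Then $L$ is trivial on $T$, and $x|_D\neq0$.

Let $Y$ be the pull-back of $dz$ by a cyclic cover of degree $p$ of the sphere branched over $0$ and $1$. Its two nodes are the points over $0$ and $1$. It is residueless, so its class is a non-zero multiple of $\gamma^*$. On $D$ we need a cubic differential of genus zero with orders
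$$(a_1,\dots,a_n;-3p-3,-3p-3;-c_1,\dots,-c_r).$$

Suppose that all these orders are divisible by $3$. If $n=1$, then $V_D$ is the line spanned by the class of $(z-1)^{2p}z^{-p-1}dz$, and we can satisfy (b). Otherwise $p=2$ and $(a_1,a_2)=(6,6)$. Then $(z^2+i\sqrt2z+1)^2z^{-3}dz$ satisfies (a).

Suppose that some order is not divisible by $3$. Every divisible zero has order at least $6$. So if $n+r\geq3$, then (E3) gives (a). If $n+r=2$, the two residues are coordinates on $V_D$. By (E3) and Lemma~\ref{lem:push}~i) on $D$, every non-zero class of $V_D$ is realised, which gives (b).

So Lemma~\ref{lem:transfer} realises $x$ by a primitive differential, whose rotation number is $1$ or $2$. A boundary circle of $T$ has index $\pm3p$. If $p=1$, the rotation number is therefore $1$. If $p=2$, the remark after Lemma~\ref{lem:glue} lets us change the index of a crossing curve by $3$. We make this index even and obtain the rotation number $2$.
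\end{proof}

\subsection{Genus at least two}

\begin{lem}\label{lem:g2}
Theorem~\ref{thm:per} holds if $g\geq2$ and $s=0$.
\end{lem}

\begin{proof}
We argue by induction on $g$.

\smallskip
\noindent\textbf{The component is not hyperelliptic.}
If $p\geq1$, take any model (M1). If $p=0$, take any model (M2) with the pole of order $-c_1$. We choose $W_0$ primitive and residueless, as follows.

If $g\geq3$, each non-hyperelliptic component of $\strat{g-1}(\mu_D)$ contains a residueless differential, by induction. If $g=2$, then (E1) gives one with rotation number $1$. It also gives one with rotation number $2$ when $k$ is odd and all orders are even, and these two have different parities. The exceptions of (E1) do not arise, since a divisible pole of $\mu_D$ has order at most $-4k$. The parity is additive under our gluing. So when it is defined, we can give the glued differentials $X_m$ the parity of $\cC$.

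By (C2), it remains to check that $X_m$ is not in a hyperelliptic component for large $m$. Suppose that it is, for infinitely many $m$. Then $p=0$. A subsequence of the hyperelliptic involutions converges to an involution of the stable pointed curve $Y\cup W$, with quotient of genus zero. This involution preserves $W$, which carries the zeros. So it fixes the node and the pole of $Y$. Hence $\mu$ has only one pole, and $W$ has the form (C3) with $l_2=c_1/2+k$. For $g\geq3$ this contradicts the choice of $W_0$. For $g=2$ it means that $W$ has rotation number $c_1/2+k>2$, again a contradiction.

\smallskip
\noindent\textbf{The component is hyperelliptic.}
In the notation of (C3), the poles have orders $(-2l_2)$ or $(-l_2,-l_2)$, and $\gcd(l_2,k)=1$. Take a model (M2) or (M3) with these poles and with rotation number $l_2$. Take $W_0$ of the form (C3) in genus $g-1$, with the zeros of $\mu$ and with a pole of order $-2l_2-2k$ over a root of $F$. It is primitive and satisfies (a).

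The node is non-divisible, so $\nu=0$ in the proof of Lemma~\ref{lem:glue}. Thus $X_m$ is obtained by cut and paste from a small deformation of $Y$ and a multiple of $W$. Each of these has an isometric hyperelliptic involution that fixes the node and acts as $z\mapsto-z$ on the gluing annulus. The two involutions glue to an involution of $X_m$ whose quotient is a sphere. Hence $X_m\in\cC$.
\end{proof}

\section{At least one pole is of order $-k$}\label{sec:s1}

Let $s\geq1$. By Section~\ref{sec:known}, the stratum $\strat{g}(\mu)$ is connected: the rotation number is $1$ in genus one, and in higher genus there is neither a parity nor a hyperelliptic component. Fix $x\in V$ with non-zero residues at the poles of order $-k$. By Lemma~\ref{lem:push}~i), only the $k$-th powers of these residues matter.

\begin{lem}\label{lem:translate}
Let $Y$ and $W$ be marked differentials on $T$ and $D$, with orders at the nodes as in Lemma~\ref{lem:glue}. Suppose that $Y$ is residueless, that $x|_D=[W]$, and that $V_0$ restricts to zero on $D$. Then $x$ is realised.
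\end{lem}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:push}~i), and $\lambda_m\in\Lambda$ at bounded distance from $m[Y]$. The classes $(x+\lambda_m)/m$ converge to $[Y]$ and restrict to $[W]/m$. Apply Lemma~\ref{lem:glue}.
\end{proof}

\subsection{The general case}

\begin{lem}\label{lem:simple}
The class $x$ is realised, except possibly when $g=1$, $p=r=0$, and either all the $a_i$ are divisible by $k$ or $\mu=(ks+1,-1;\{-k\}^s)$.
\end{lem}

\begin{proof}
We have $\sum_{a_i>0}\lceil a_i/k\rceil\geq s$. So there are integers $s_i\geq0$ with sum $s$ such that $a_i'=a_i-ks_i>-k$. Consider
$$\mu'=(a_1',\dots,a_n';-b_1,\dots,-b_p;-c_1,\dots,-c_r),$$
where an entry $0$ stands for a marked regular point.

By (E1), (E2) and Lemma~\ref{lem:g2}, there is a primitive residueless differential $Y$ of genus $g$ and type $\mu'$, with two exceptions. In both, $g=1$ and $p=r=0$. In the first, all the $a_i'$ vanish, and the $a_i$ are divisible by $k$. In the second, $\mu'=(1,-1,0,\dots,0)$. If in that case $s_i\geq1$ for some $i\geq2$, we lower $s_i$ and raise $s_1$ by one. This gives $a_1'=1-k$ and removes the exception. Otherwise $\mu=(ks+1,-1;\{-k\}^s)$. So we may assume that $Y$ exists.

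For each $i$ with $s_i\geq1$, let $D_i$ be a disc that contains the $i$-th zero and $s_i$ of the poles of order $-k$. Take these discs disjoint and let $D$ be their union. A class on $D_i$ is determined by its residues at these $s_i$ poles. In particular $V_0$ restricts to zero on $D$.

We build $W$ on $D_i$ from an infinite cone of angle $2\pi(a_i'+k)/k$, cut along a ray from its apex. Since $k\geq3$, each prescribed $k$-residue has a root that points strictly to any given side of this ray. Insert in the cut $s_i$ half-strips parallel to the ray, with such roots as bases. Attach a half-infinite cylinder to each base. Each pair of a half-strip and a cylinder adds $2\pi$ to the angle of the apex, whose order becomes $a_i$.

By Lemma~\ref{lem:nielsen} we may mark $Y$ with values in $L$. By Lemma~\ref{lem:push}~i) we may assume $x|_D=[W]$. Lemma~\ref{lem:translate} concludes the proof.
\end{proof}

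\subsection{Two families in genus one}

\begin{lem}\label{lem:lasttwo}
The class $x$ is also realised in the two cases left by Lemma~\ref{lem:simple}.
\end{lem}

\begin{proof}
Choose roots of the $s$ prescribed $k$-residues with arguments in $[0,2\pi/k)$. Concatenate them by increasing argument. They form a convex arc with vertices $u_0,\dots,u_s$, which lies in a closed half-plane bounded by the line $(u_0u_s)$. Place the origin outside this half-plane, so that $[0,u_0]$ and $[0,u_s]$ have the same length and make the angle $2\pi/k$.

\smallskip
\noindent\textbf{The case $\mu=(ks+1,-1;\{-k\}^s)$.}
Remove the polygon $(0,u_0,\dots,u_s)$ from the plane. Glue the two sides at $0$ by a rotation, and attach half-infinite cylinders to the other sides. We get a differential $W$ of genus zero and of type $(ks+1,-1;-2k;\{-k\}^s)$, with no residue at infinity. Let $Y$ be a translation torus with one marked point, and let $D$ be a disc that contains all the marked points of $S$. By Lemma~\ref{lem:nielsen}, we may assume that $L$ is trivial on $T$.

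The residues are coordinates on $V_D$. Every class of $V$ has period zero along $\partial D=\partial T$. So $V_0$ restricts to zero on $D$, and we may assume $x|_D=[W]$. Lemma~\ref{lem:translate} applies.

\smallskip
\noindent\textbf{The case $a_i=ks_i$ for all $i$.}
Divide the arc into $n$ consecutive pieces, the $i$-th with $s_i$ edges. Let $v_0=u_0,v_1,\dots,v_n=u_s$ be their endpoints. The vector $v_{i-1}$, the edges of the $i$-th piece and the vector $-v_i$ are non-zero and add up to zero.

If these vectors are not collinear, they are the sides of a convex polygon, and we attach a half-infinite cylinder to each side. If they are collinear, the piece is a segment that avoids the origin, so exactly one vector points in the direction opposite to the others. We then glue the bases of the other half-cylinders end to end along the base of its half-cylinder. In both cases we get an abelian differential of genus zero with one zero, of order $s_i$.

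Truncate the cylinders of the vectors $\pm v_i$ and glue the $n$ pieces cyclically along them. The last gluing uses a rotation of angle $2\pi/k$. This gives a differential of $\strat{1}(\mu)$ with $n$ disjoint finite cylinders, and we may assume that its class lies in $x+V_0$.

This affine space has dimension $n$. The periods across the $n$ cylinders are coordinates on it, and each of them can be varied freely in a half-plane. So the realised classes contain arbitrarily large balls of $x+V_0$. They therefore meet $x+\Lambda$, with $\Lambda$ as in Lemma~\ref{lem:push}~i).
\end{proof}

Lemmas~\ref{lem:g1}, \ref{lem:special}, \ref{lem:g2}, \ref{lem:simple} and~\ref{lem:lasttwo} prove Theorem~\ref{thm:per}, and with it Theorem~\ref{thm:hol} and Corollary~\ref{cor:res}.

\section{Finite area and finite holonomy}\label{sec:last}

\subsection{Finite area}\label{sec:area}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
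Realised classes have $h>0$. Let $G$ be the closure of the image of $\Gamma$ in $\mathrm{GL}(V)$. It preserves $h$ and the closed set $V\setminus\Per(\cC)$. Let $x\in V$ and $y\in\Per(\cC)$ satisfy $h(x)=h(y)=1$. It suffices to show that $Gx$ meets $\Per(\cC)$.

The class $x$ has infinite holonomy, so there is a standard handle with $\langle x,\gamma^*\rangle\neq0$. Then $\gamma^*$ has infinite holonomy too, so there is $\gamma'\in\Gamma\gamma$ with $\langle\gamma^*,\gamma'^*\rangle\neq0$. Let $E$ be the plane spanned by $\gamma^*$ and $\gamma'^*$. It is non-degenerate, so $V=E\oplus E^\perp$. After a small change of $y$, we may assume that its component $y_E$ has $h(y_E)\neq0$.

By \eqref{eq:twist} and \eqref{eq:comm}, the image of $\Gamma$ contains the maps $v\mapsto v+t\langle v,\gamma^*\rangle\gamma^*$ for $t=1$ and for $t=|1-\zeta|^2$. The second number is irrational, because $k\notin\{3,4,6\}$. So $G$ contains these maps for all real $t$, and likewise for $\gamma'$. Hence $G$ contains a copy of $\mathrm{SL}(2,\RR)$ that acts trivially on $E^\perp$ and in the standard way on $E\simeq\CC^2$. This copy is transitive on each non-zero level set of $h|_E$.

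Its diagonal subgroup makes $u_\gamma(x)$ arbitrarily small, and non-zero, without changing the component of $x$ in $E^\perp$. Now apply Lemma~\ref{lem:push}~ii) to the complement $D$ of an annulus around $\gamma$. The image of $H^1_c(D^*;L)$ is $\CC\gamma^*\oplus E^\perp$. We obtain classes $x'\in Gx$ whose component in $E^\perp$ is arbitrarily close to that of $y$. Since $h(x')=h(y)$, the number $h(x'_E)$ is close to $h(y_E)$. An element of $\mathrm{SL}(2,\RR)$ then brings $x'$ close to $y$, and so into $\Per(\cC)$.
\end{proof}

The theorem fails for $k\in\{3,4,6\}$. Take $\mu=(k(2g-2))$ with $2g-1>k$. Consider a class supported in a handle on which $L$ is trivial, with periods $1$ and $e^{2i\pi/k}$. Its value of $h$ is the covolume of the lattice $\Lambda_k=\ZZ[e^{2i\pi/k}]$. A differential with this class would cover $\CC/(U_k\ltimes\Lambda_k)$ with degree $k$. But the local degree at its zero would be at least $2g-1$.

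\subsection{Finite holonomy}
We use \cite[Theorem~D]{CFG} in the following form. On a surface with at least three punctures, consider a character onto $\ZZ$ that is non-zero around each puncture. Let $d$ be the sum of its positive values at the punctures. Then it is the period character of an abelian differential with simple poles and with zeros of prescribed orders, as soon as these orders satisfy the degree formula and are all less than $d$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
A representation with finite image is conjugate to its linear part. By Lemma~\ref{lem:nielsen}, the question is whether the stratum contains some $\xi$ with finite holonomy.

For such a $\xi$, centre the developing map at the fixed point of the holonomy. Its $k$-th power is a meromorphic function $f$, and
\begin{equation}\label{eq:f}
\xi=f\cdot\Bigl(\frac{df}{kf}\Bigr)^k .
\end{equation}
The poles of $f$ have multiplicities $b_j-k$ and $c_j-k$, so $f$ has degree $d$. A non-divisible zero of $\xi$ is a zero of $f$ of multiplicity $a_i+k$. At a divisible zero, the local degree of $f$ is at least $a_i/k+1$. This proves the two inequalities.

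Conversely, assume these inequalities. Then $d-\sum_{k\nmid a_i}(a_i+k)=kN$ for an integer $N\geq0$. We look for a function $f$ with the poles and zeros above, with $N$ further zeros of multiplicity $k$, and such that the zeros of $df/f$ have the orders $m_i=a_i/k$ for $k\mid a_i$. These data satisfy the degree formula for $df/f$. The differential \eqref{eq:f} then has type $\mu$, and it is primitive if $f$ is not a proper power.

If $df/f$ is to have at least three poles, the theorem quoted above gives such a form with period group exactly $2i\pi\ZZ$. A suitable character exists because $g\geq1$. The exponential of a primitive of this form is the required $f$.

Otherwise $f$ has one zero and one pole, and $\sum m_i=2g$. We build its monodromy from a $d$-cycle $\kappa$. Multiplying a $d$-cycle by a cycle of odd length, whose points occur in the same cyclic order, gives a $d$-cycle. The even lengths among the $m_i+1$ can be grouped in pairs $l\leq l'$, and $(1\,\cdots\,l)^{-1}(1\,\cdots\,l')=(l\,\cdots\,l')$ has odd length. So we can multiply $\kappa$ by cycles of the lengths $m_i+1$ and end with a $d$-cycle, the first of these cycles containing two consecutive points of $\kappa$. The Riemann existence theorem gives $f$.

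If $f$ were an $e$-th power with $e>1$, its sheets could be coloured by $\ZZ/e\ZZ$ so that $\kappa$ shifts the colours and the cycles of lengths $m_i+1$ preserve them. The choice of the first cycle rules this out.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[AA]{AA} P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~Möller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem[BJJP]{BJJP} M.~Bainbridge, C.~Johnson, C.~Judge and I.~Park, \emph{Haupt's theorem for strata of abelian differentials}, Israel J. Math. 252 (2022).

\bibitem[Boi]{Boi} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem[CF1]{CF1} D.~Chen and G.~Faraco, \emph{Period realization of meromorphic differentials with prescribed invariants}, arXiv:2212.05754.

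\bibitem[CF2]{CF2} D.~Chen and G.~Faraco, \emph{Relative period realization of holomorphic differentials with prescribed invariants}, arXiv:2503.21316.

\bibitem[CFG]{CFG} S.~Chenakkod, G.~Faraco and S.~Gupta, \emph{Translation surfaces and periods of meromorphic differentials}, Proc. Lond. Math. Soc. 124 (2022); arXiv:2103.01580.

\bibitem[CG]{CG} D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. 27 (2022).

\bibitem[CGPT]{CGPT} D.~Chen, Q.~Gendron, M.~Prado and G.~Tahar, \emph{Finite isoresidual covers in strata of $k$-differentials}, arXiv:2510.01630.

\bibitem[CMST]{CMST} D.~Chen, S.~Mullane, N.~Salter and G.~Tahar, \emph{The residual map as a stratified fibration over the resonance arrangement}, arXiv:2611.07499.

\bibitem[Gha]{Gha} S.~Ghazouani, \emph{Mapping class group dynamics on $\mathrm{Aff}(\CC)$-characters}, Ann. Inst. Fourier 66 (2016).

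\bibitem[GT]{GT} Q.~Gendron and G.~Tahar, \emph{$k$-différentielles à singularités prescrites}, arXiv:2208.11654.

\bibitem[Hau]{Hau} O.~Haupt, \emph{Ein Satz über die Abelschen Integrale 1.~Gattung}, Math. Z. 6 (1920).

\bibitem[Kap]{Kap} M.~Kapovich, \emph{Periods of abelian differentials and dynamics}, Contemp. Math. 744 (2020).

\bibitem[LF1]{LF1} T.~Le~Fils, \emph{Periods of abelian differentials with prescribed singularities}, Int. Math. Res. Not. (2022).

\bibitem[LF2]{LF2} T.~Le~Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, J. Topol. 16 (2023).

\bibitem[Loo]{Loo} E.~Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).

\bibitem[Nie]{Nie} J.~Nielsen, \emph{Die Struktur periodischer Transformationen von Flächen}, Mat.-Fys. Medd. Danske Vid. Selsk. 15 (1937).

\end{thebibliography}
\end{document}
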